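\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\kappa}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\bY}{\overline{\mathcal{Y}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cx}{\mathscr{C}}
\newcommand{\weyl}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The Kazhdan--Lusztig category of $\W$-algebras]{The Kazhdan--Lusztig category of $\W$-algebras at irrational levels: a short proof}
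\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Dhillon and Nakatsuka showed that, for a simply-laced Lie algebra at an irrational level, quantum Hamiltonian reduction is a braided tensor equivalence between the Kazhdan--Lusztig categories of the affine vertex algebra and of the $\W$-algebra. We give a short proof, valid for every simple Lie algebra and every nilpotent element. Its main tool is Nahm's recursion for intertwining operators modulo $C_1$, applied to the $\W$-algebra and to a positively graded subalgebra of the BRST complex.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple Lie algebra $\g$ and a level $\kk\in\C\setminus\Q$. The modules over the affine vertex algebra $V^\kk(\g)$ that are induced from finite-dimensional $\g$-modules form a semisimple category $\KL^\kk(\g)$. Its rigid braided tensor structure, and the comparison with quantum groups, go back to Kazhdan and Lusztig \cite{KL}.

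A nilpotent element $f\in\g$, together with a good grading, gives a $\W$-algebra $\W^\kk(\g,f)$ and a reduction functor $H_f$ from $V^\kk(\g)$-modules to $\W^\kk(\g,f)$-modules \cite{FF,KRW,KW}. Write $\weyl^\kk_{\lambda,f}$ for the reduction of the Weyl module of dominant integral highest weight $\lambda$, and $\KL^\kk_f(\g)$ for the full subcategory of finite direct sums of these modules.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every simple Lie algebra $\g$, every nilpotent element $f$ and every $\kk\in\C\setminus\Q$, the functor $H_f\colon\KL^\kk(\g)\to\KL^\kk_f(\g)$ is an equivalence of braided tensor categories. In particular, $\KL^\kk_f(\g)$ is rigid, and $\weyl^\kk_{\lambda^*,f}$ is dual to $\weyl^\kk_{\lambda,f}$.
\end{theorem}

In types $ADE$ this is the main theorem of Creutzig, Dhillon and Nakatsuka \cite[Theorem 5.2]{CDN}. They first compute fusion rules of principal $\W$-algebras from the coset realization \cite{ACL} and the modules of \cite{AF}, and then reach general $f$ through the Urod construction \cite{ACF} and induction along vertex algebra extensions. Arakawa and Li \cite{AL} subsequently treated principal $f$ in all types, working directly with the BRST complex. To see that reduction preserves tensor products, they combine the simplicity of the equivariant $\W$-algebra, a semisimplicity theorem for $\W$-modules, and a bound coming from Frenkel--Zhu bimodules. Both proofs take place in Huang's tensor category of $C_1$-cofinite modules \cite{H}.

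Our proof of Theorem \ref{thm:intro} needs none of these results, and no information about submodules or extensions of $\W$-modules. Its inputs are the tensor structure of $\KL^\kk(\g)$ and the Kac--Wakimoto description of the BRST complex.

The task is to show that the universal intertwining operator with values in $M_1\boxtimes M_2$ remains universal after reduction. As is pointed out in \cite{AL}, one obstacle is that top vectors of Weyl modules need not be cocycles. However, the top vectors and suitable cocycles lifting them strongly generate the same module over a positively graded subalgebra $\cB$ of the BRST complex. Nahm's recursion \cite{N}, applied to $\cB$, exchanges one set of generators for the other, and shows that the reduced operator is surjective. Applied to the $\W$-algebra, the same recursion bounds the $C_1$-quotient of any product of $H_f(M_1)$ and $H_f(M_2)$. The module $H_f(M_1\boxtimes M_2)$ attains the bound and has a PBW basis, so no larger product exists. Full faithfulness then follows from rigidity and a comparison of conformal weights.

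These two steps, Proposition \ref{prop:surj} and Theorem \ref{thm:fusion}, are the new part of the paper. We reprove the known tools that surround them. The reduction of intertwining operators and the dimension of the $C_1$-quotient of $\weyl^\kk_{\lambda,f}$ are in \cite[Section 4.1]{CDN}. For principal $f$, a map to Whittaker coinvariants like our $\pi$, and the finiteness argument that we use for associativity, are in \cite{AL}.

In \S\ref{sec:simple} we also recover the simplicity of the modules $\weyl^\kk_{\lambda,f}$ \cite[Theorem 5.1]{CDN}. Only this supplement uses the simplicity of $\W^\kk(\g,f)$.

\section{Affine vertex algebras and $\W$-algebras}

Call a vertex superalgebra $A$ \emph{positive} if it is $\frac12\Z_{\geq0}$-graded with $A_0=\C\one$, and let $A_+$ be the sum of the positive weight spaces. For any $A$-module $N$, put
\[
C_1^A(N)=\operatorname{span}\{a_{(-1)}v\mid a\in A_+,\ v\in N\}.
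\]
We drop the superscript when $A$ is clear. Since $A_+$ is stable under translation, $C_1(N)$ contains $a_{(-n)}v$ for all $a\in A_+$ and $n\geq1$. The $a_{(-n)}$ with $n\geq 1$ are the \emph{negative modes} of $a$. A graded module is \emph{lower bounded} if its weights are bounded below in each coset of $\frac12\Z$. For conformal $A$, the grading is by generalized eigenvalues of $L_0$. The weight of a homogeneous vector $v$ is written $\Delta_v$.

\subsection{Affine vertex algebras}
Let $(\cdot|\cdot)$ be the normalized invariant form on $\g$. For a dominant integral weight $\lambda\in P_+$, let $L(\lambda)$ be the corresponding simple $\g$-module and $L(\lambda^*)$ its dual. A finite-dimensional $\g$-module $E$ induces a level $\kk$ module
\[
\weyl^\kk(E)\simeq U(t^{-1}\g[t^{-1}])\otimes E
\]
over the affine Lie algebra, with \emph{top} $E$. These are the objects of $\KL^\kk(\g)$. The simple ones are the Weyl modules $\weyl^\kk_\lambda=\weyl^\kk(L(\lambda))$, and $V^\kk(\g)=\weyl_0^\kk$. The Sugawara operator $L_0^\g$ acts on the top of $\weyl^\kk_\lambda$ by $h_\lambda=(\lambda|\lambda+2\rho)/2(\kk+h^\vee)$. Because $\kk$ is irrational,
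\begin{equation}\label{eq:irr}
h_\lambda-h_\mu\in\Q\ \Longrightarrow\ h_\lambda=h_\mu,
\qquad\quad h_\lambda\in\Q\ \Longrightarrow\ \lambda=0 .
\end{equation}

\subsection{$\W$-algebras}
We follow \cite[Sections 1, 2 and 4]{KW}. Let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be a good grading for $f\in\g_{-1}$, given by the eigenvalues of $\operatorname{ad}x$. Thus $\operatorname{ad}f\colon\g_{\leq1/2}\to\g_{<0}$ is onto, with kernel $\g^f\subset\g_{\leq0}$. Choose a basis $e_\alpha\in\g_{j_\alpha}$ of $\g_{>0}$, with structure constants $c_{\alpha\beta}^\gamma$. Let $\cF$ be the free field algebra with odd generators $\varphi_\alpha,\varphi^\alpha$ and even generators $\Phi_\alpha$, where $\Phi_\alpha=0$ unless $j_\alpha=\frac12$, and
\[
\varphi_\alpha(z)\varphi^\beta(w)\sim\frac{\delta_{\alpha\beta}}{z-w},\qquad
\Phi_\alpha(z)\Phi_\beta(w)\sim\frac{(f|[e_\alpha,e_\beta])}{z-w}.
\]
The BRST complex $\cx(M)=M\otimes\cF$ of $M\in\KL^\kk(\g)$ is a module over the vertex superalgebra $\cx=V^\kk(\g)\otimes\cF$. Its differential is $d=Q_{(0)}$, where
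\begin{equation}\label{eq:Q}
Q=\sum_\alpha\bigl(e_\alpha+(f|e_\alpha)\one+\Phi_\alpha\bigr)\varphi^\alpha-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}^\gamma\,\varphi_\gamma\varphi^\alpha\varphi^\beta
\end{equation}
and products are normally ordered. The cohomological degrees of $\varphi^\alpha$ and $\varphi_\alpha$ are $1$ and $-1$. Set $H_f(M)=H^0(\cx(M),d)$ and $\W=\W^\kk(\g,f)=H_f(V^\kk(\g))$.

The conformal vector of $\W$ is represented by a cocycle whose modes on $\cx(M)$ satisfy
\begin{equation}\label{eq:L}
L_{-1}=L_{-1}^\g+L_{-1}^\cF,\qquad L_0=L_0^\g-x_{(0)}+L_0^\cF .
\end{equation}
The weights of $a\in\g_j$, $\varphi_\alpha$, $\varphi^\alpha$ and $\Phi_\alpha$ are $1-j$, $1-j_\alpha$, $j_\alpha$ and $\frac12$. Only finitely many negative modes of the generators of $\cF$ have weight $\leq0$, and these are odd. So the weights of $\cF$ are bounded below and have finite multiplicity. The eigenvalues of $x$ on $L(\lambda)$ are rational, so the weights of $\weyl^\kk_{\lambda,f}=H_f(\weyl^\kk_\lambda)$ lie in $h_\lambda+\Q$.

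\subsection{Reductions of Weyl modules}
For $a\in\g$, put $J^a=a+\sum_{\alpha,\beta}c^\alpha_\beta(a)\varphi_\alpha\varphi^\beta$, where $c^\alpha_\beta(a)$ is the coefficient of $e_\alpha$ in $[a,e_\beta]$. Let $\cB\subset\cx$ be the subalgebra generated by
\begin{equation}\label{eq:gens}
J^a\ \ (a\in\g_{\leq0}),\qquad \varphi^\alpha,\qquad \Phi_\alpha .
\end{equation}
It is called $\mathcal C^-$ in \cite{KW}. It is positive and stable under $d$, and the singular operator products of the generators \eqref{eq:gens} are linear in these generators and $\one$.

For $M=\weyl^\kk(E)$, let $\cB(M)\subset\cx(M)$ be the $\cB$-module generated by $E=E\otimes\one$. The non-negative modes of \eqref{eq:gens} preserve $E$. Hence $\cB(M)$ has a PBW basis consisting of monomials in their negative modes, applied to a basis of $E$. It is a subcomplex, because $du=\sum_\alpha\varphi^\alpha_{(-1)}e_\alpha u$ for $u\in E$. It is lower bounded, with finite-dimensional weight spaces.

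The next statement is due to Kac and Wakimoto \cite[Theorems 4.1 and 6.2 and their proofs]{KW}. We recall the argument to obtain the form that we need.

\begin{proposition}\label{prop:KW}
Let $M=\weyl^\kk(E)$.
\begin{enumerate}
\item $H_f(M)$ is identified with the space of degree zero cocycles in $\cB(M)$. In particular, $\W\subset\cB$ is positive.
\item There are homogeneous $w^1,\dots,w^r\in\W_+$, independent of $E$, and a weight-preserving linear map $E\to H_f(M)$, $u\mapsto\tilde u$, with the following properties. First, $\tilde u-u\in C_1^\cB(\cB(M))$. Second, the ordered monomials in the negative modes of the $w^i$, applied to a basis of the image $\tE$ of $E$, form a basis of $H_f(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The negative modes of $\varphi_\alpha$ and $d\varphi_\alpha=J^{e_\alpha}+(f|e_\alpha)\one+\Phi_\alpha$ span a Lie superalgebra $\mathfrak a$ that is acyclic for $[d,\cdot]$. So $U(\mathfrak a)$ has cohomology $\C$ \cite[Lemma 3.2]{KW}. By the PBW theorem, the action map $U(\mathfrak a)\otimes\cB(M)\to\cx(M)$ is an isomorphism of complexes. Therefore $\cB(M)\hookrightarrow\cx(M)$ is a quasi-isomorphism. Since $\cB(M)$ has no elements of negative degree, (1) follows.

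Let $F^p\cB(M)$ be the span of the vectors $b^1_{(-n_1)}\cdots b^k_{(-n_k)}u$ with $u\in E$, $b^i$ in \eqref{eq:gens}, $n_i\geq1$ and $\sum(n_i-\frac12)\geq p$. The commutator and normal ordering formulas give $b_{(n)}F^p\subset F^{p+q-n-1}$ for $b\in F^q\cB$ and $n\in\Z$. The associated graded space is $S(\mathfrak b\otimes t^{-1}\C[t^{-1}])\otimes E$, where $\mathfrak b$ is the superspace spanned by \eqref{eq:gens}. We have $dE\subset F^{1/2}$. By \cite[(2.6), (4.3), (4.4)]{KW}, modulo $F^1\cB$,
\[
dJ^a\equiv\sum_\alpha([f,a]|e_\alpha)\varphi^\alpha,\qquad
d\Phi_\beta\equiv-\sum_\alpha([f,e_\beta]|e_\alpha)\varphi^\alpha,\qquad d\varphi^\alpha\equiv0 .
\]
So the graded differential acts only on the first factor. There it is, up to signs, the Koszul differential of the surjection $\operatorname{ad}f\colon\g_{\leq1/2}\to\g_{<0}\simeq\g_{>0}^*$, and its cohomology lies in degree zero. The filtration is finite on each weight space, and hence
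\[
\operatorname{gr}H_f(M)\simeq S(\g^f\otimes t^{-1}\C[t^{-1}])\otimes E .
\]
Lift homogeneous bases of $\g^f\otimes t^{-1}$ and of $E$ to homogeneous cocycles $w^i\in\cB$ and $\tilde u\in\cB(M)$. The symbols of the monomials in (2) form a basis of $\operatorname{gr}H_f(M)$, and $\tilde u-u\in F^{1/2}\cB(M)\subset C_1^\cB(\cB(M))$.
\end{proof}

\section{Braided tensor categories}

\subsection{Intertwining operators}\label{sec:intertwiners}
Intertwining operators $\Y(\cdot,z)\colon M_1\times M_2\to N\{z\}[\log z]$ of type $\binom{N}{M_1\,M_2}$ are understood as in \cite{HLZ}. The Jacobi identity gives
\begin{align}
\Y(a_{(-1)}u,z)&=\sum_{j\geq0}\bigl(z^ja_{(-1-j)}\Y(u,z)\pm z^{-1-j}\Y(u,z)a_{(j)}\bigr),\label{eq:iter}\\
[a_{(n)},\Y(u,z)]&=\sum_{j\geq0}\binom nj z^{n-j}\Y(a_{(j)}u,z),\label{eq:comm}
\end{align}
where signs and brackets follow the super rule. For subspaces $U_i\subset M_i$, let $\Y[U_1,U_2]\subset N$ be the span of all coefficients of the series $\Y(u,z)v$ with $u\in U_1$ and $v\in U_2$. By \eqref{eq:comm}, it is a submodule if $U_1$ and $U_2$ are submodules. We call $\Y$ \emph{surjective} if $\Y[M_1,M_2]=N$. In the conformal case, the coefficient of $z^s(\log z)^k$ in $\Y(u,z)v$ has weight $\Delta_u+\Delta_v+s$.

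The tensor product $M_1\boxtimes M_2$ is the target of a universal intertwining operator $\Y_\boxtimes$, which is necessarily surjective. Morphisms are multiplied by the rule $(g_1\boxtimes g_2)\Y_\boxtimes(u,z)v=\Y_\boxtimes(g_1u,z)g_2v$. The unit, braiding and associativity constraints are specified by the following identities (\cite{HLZ}; see \cite[Section 3.3]{CKM}):
\begin{gather}
\ell\,\Y_\boxtimes(a,z)u=Y(a,z)u,\qquad r\,\Y_\boxtimes(u,z)a=e^{zL_{-1}}Y(a,-z)u,\label{eq:unit}\\
\cR\,\Y_\boxtimes(u,z)v=e^{zL_{-1}}\Y_\boxtimes(v,e^{\pi i}z)u,\label{eq:braid}\\
\langle\xi,\cA\,\Y_\boxtimes(u,z_1)\Y_\boxtimes(v,z_2)w\rangle=\langle\xi,\Y_\boxtimes(\Y_\boxtimes(u,z_1-z_2)v,z_2)w\rangle.\label{eq:assoc}
\end{gather}
In \eqref{eq:assoc}, $\xi$ lies in the graded dual of $(M_1\boxtimes M_2)\boxtimes M_3$, and both sides are required to converge absolutely for real $z_1>z_2>z_1-z_2>0$. Such a series vanishes on this region only if all its coefficients vanish. As $\Y_\boxtimes$ is surjective, the identities determine $\ell,r,\cR,\cA$ and force them to be natural.

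\begin{theorem}[\cite{KL,FZ,Z,EP}]\label{thm:affine}
With these structures, $\KL^\kk(\g)$ is a semisimple rigid braided tensor category. One has $\weyl^\kk(E_1)\boxtimes\weyl^\kk(E_2)\simeq\weyl^\kk(E_1\otimes E_2)$, and $\weyl^\kk_{\lambda^*}$ is both a left and a right dual of $\weyl^\kk_\lambda$.
\end{theorem}

\subsection{$C_1$-cofinite modules}
We need two classical lemmas. The first is the spanning property of \cite{KaL,Li}.

\begin{lemma}\label{lem:span}
Let $N$ be a lower bounded $\W$-module and $U$ a graded subspace with $N=U+C_1(N)$. Then $N$ is spanned by the ordered monomials in the negative modes of the $w^i$, applied to $U$.
\end{lemma}

\begin{proof}
Let $G_s$ be the span of the vectors $a^1_{(-n_1)}\cdots a^k_{(-n_k)}u$ with $n_i\geq1$ and homogeneous $a^i\in\W_+$, $u\in U$ such that $\sum\Delta_{a^i}+\Delta_u\in s-\frac12\Z_{\geq0}$. Induction on the weight gives $N_s\subset G_s$. Induction on $k$, using the commutator formula, then gives $a_{(n)}G_s\subset G_{s+\Delta_a-1}$ for $n\geq0$. So on $\bigoplus_sG_s/G_{s-1/2}$ the negative modes commute, and those of $a_{(-m)}b$ act by linear combinations of products of negative modes of $a$ and $b$. The $w^i$ strongly generate $\W$, so this space is generated by $U$ over the commuting operators $w^i_{(-n)}$. Finally, $G_s=0$ for $s$ sufficiently low in each coset of $\frac12\Z$.
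\end{proof}

The second is Nahm's recursion and inequality \cite{N}; see \cite{Mi,H} for mathematical treatments. It matters that part (1) requires neither a conformal vector nor any condition on the target.

\begin{lemma}\label{lem:Nahm}
Let $A$ be positive, and let $M_1,M_2$ be lower bounded $A$-modules with graded subspaces $U_i$ such that $M_i=U_i+C_1(M_i)$. Let $\Y$ be an intertwining operator from $M_1\times M_2$ to any $A$-module $N$.
\begin{enumerate}
\item $\Y[M_1,M_2]\subset\Y[U_1,U_2]+C_1(N)$.
\item If $A$ is conformal, $N$ is graded, $\Y$ is surjective and the $U_i$ are finite-dimensional, then $\dim N/C_1(N)\leq\dim U_1\cdot\dim U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bY$ be $\Y$ followed by the projection onto $N/C_1(N)$. For homogeneous $a\in A_+$, formulas \eqref{eq:iter} and \eqref{eq:comm} give the finite sums
\begin{align*}
\bY(a_{(-1)}u,z)v&=\sum_{j\geq0}\pm z^{-1-j}\,\bY(u,z)a_{(j)}v,\\
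\bY(u,z)a_{(-1)}v&=\sum_{j\geq0}\pm z^{-1-j}\,\bY(a_{(j)}u,z)v.
\end{align*}
In each, the total weight of the two arguments drops by $j+1$. Let $(u_p)$ and $(v_q)$ be homogeneous bases of $U_1$ and $U_2$. By induction on the total weight,
\begin{equation}\label{eq:rec}
\bY(u,z)v\in\sum_{p,q}\C[z^{-1}]\,\bY(u_p,z)v_q\qquad(u\in M_1,\ v\in M_2).
\end{equation}
This proves (1).

For $\theta$ in the graded dual of $N/C_1(N)$, the vector $\phi_\theta=(\langle\theta,\bY(u_p,z)v_q\rangle)_{p,q}$ is a finite linear combination of the functions $z^s(\log z)^k$. These functions are linearly independent on $z>0$. Applying \eqref{eq:rec} to $L_{-1}u_p$ and $v_q$ shows that $\phi_\theta'=B(z)\phi_\theta$, for a matrix $B$ over $\C[z^{-1}]$ that does not depend on $\theta$. The solutions of this system on $z>0$ form a space of dimension $\dim U_1\cdot\dim U_2$. By (1) and surjectivity, $\theta\mapsto\phi_\theta$ is injective.
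\end{proof}

\section{Reduction of tensor products}

\subsection{The $C_1$-quotient}
For $M=\weyl^\kk(E)$, define $\pi\colon\cx(M)\to E$ by the rules
\[
\pi|_E=\Id,\qquad \pi\circ a_{(-n)}=-\delta_{n,1}(f|a)\,\pi,\qquad \pi\circ b_{(-n)}=0\qquad(n\geq1),
\]
where $a\in\g$ and $b$ is one of $\varphi_\alpha,\varphi^\alpha,\Phi_\alpha$. This is well defined: the negative modes in question span a Lie superalgebra, $\cx(M)$ is freely generated by $E$ over its enveloping algebra, and the prescribed scalars vanish on brackets.

\begin{proposition}\label{prop:pi}
The map $\pi$ kills the image of $d$ and the subspace $C_1^\cB(\cx(M))$. The induced map $H_f(M)\to E$ sends $\tilde u$ to $u$, and its kernel is $C_1^\W(H_f(M))$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the space of all $b\in\cx$ with $\pi\circ b_{(-n)}=0$ for every $n\geq1$. It is stable under translation, and it contains the generators of $\cF$ and the elements $a+(f|a)\one$ for $a\in\g$. For $b,c\in\mathfrak m$ and $n\leq0$, each term of
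\[
(b_{(-1)}c)_{(n)}=\sum_{j\geq0}\bigl(b_{(-1-j)}c_{(n+j)}\pm c_{(n-1-j)}b_{(j)}\bigr)
\]
begins with a negative mode of $b$ or $c$. Hence $b_{(-1)}c\in\mathfrak m$, and also $\pi\circ(b_{(-1)}c)_{(0)}=0$. By \eqref{eq:Q}, $Q$ is a sum of such products, so $\pi\circ d=0$. Since $(f|\g_{\leq0})=0$, the generators \eqref{eq:gens} lie in $\mathfrak m$, and so $\cB_+\subset\mathfrak m$. This proves the first assertion.

It follows that $\pi(\tilde u)=u$ and, as $\W_+\subset\cB_+$, that $\pi$ kills $C_1^\W(H_f(M))$. By Proposition \ref{prop:KW}, $H_f(M)=\tE+C_1^\W(H_f(M))$, so this is the whole kernel.
\end{proof}

\subsection{Surjectivity}
An intertwining operator $\Y$ of type $\binom{M_3}{M_1\,M_2}$ in $\KL^\kk(\g)$ extends to an intertwining operator of $\cx$-modules by
\[
\tY(u\otimes a,z)(v\otimes b)=\Y(u,z)v\otimes Y(a,z)b\qquad(a,b\in\cF).
\]
By \eqref{eq:comm}, $[d,\tY(c,z)]=\tY(dc,z)$. So $\tY$ induces an intertwining operator $H_f(\Y)$ of $\W$-modules, of type $\binom{H_f(M_3)}{H_f(M_1)\,H_f(M_2)}$. Its $L_{-1}$-derivative property follows from \eqref{eq:L}.

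For the rest of this section, let $M_i=\weyl^\kk(E_i)$ for $i=1,2,3$, with $M_3=M_1\boxtimes M_2$, and let $\Y=\Y_\boxtimes$. By Theorem \ref{thm:affine}, $\dim E_3=\dim E_1\cdot\dim E_2$.

\begin{proposition}\label{prop:surj}
The intertwining operator $H_f(\Y)$ is surjective.
\end{proposition}

\begin{proof}
Lemma \ref{lem:Nahm}(1) for $V^\kk(\g)$ gives $M_3=\Y[E_1,E_2]+C_1(M_3)$. By \eqref{eq:irr}, the top $E_3$ is a sum of full eigenspaces of $L_0^\g$, and $C_1(M_3)$ is the sum of the remaining ones. As $\Y[E_1,E_2]$ is graded, it contains $E_3$.

Now apply Lemma \ref{lem:Nahm}(1) to the algebra $\cB$ and the restriction of $\tY$ to $\cB(M_1)\times\cB(M_2)$, with target $\cx(M_3)$. By Proposition \ref{prop:KW}(2), we may take $U_i=\tE_i$. We obtain
\[
E_3\subset\tY[E_1,E_2]\subset\tY[\tE_1,\tE_2]+C_1^\cB(\cx(M_3)).
\]
Apply $\pi$. By Proposition \ref{prop:pi}, the space $\tY[\tE_1,\tE_2]$, which consists of cocycles, maps onto $E_3$. By the same proposition, the submodule $P\subset H_f(M_3)$ spanned by the coefficients of $H_f(\Y)$ therefore satisfies $P+C_1^\W(H_f(M_3))=H_f(M_3)$. Lemma \ref{lem:span} gives $P=H_f(M_3)$.
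\end{proof}

\subsection{Fusion}

\begin{theorem}\label{thm:fusion}
Let $N$ be a lower bounded $\W$-module and $\mathcal Z$ an intertwining operator of type $\binom{N}{H_f(M_1)\,H_f(M_2)}$. Then $\mathcal Z=g\circ H_f(\Y)$ for a unique homomorphism $g\colon H_f(M_3)\to N$. In other words, $H_f(\Y)$ is universal, and it gives a natural isomorphism
\[
H_f(M_1)\boxtimes H_f(M_2)\xrightarrow{\ \simeq\ }H_f(M_1\boxtimes M_2).
\]
\end{theorem}

\begin{proof}
Let $P\subset H_f(M_3)\oplus N$ be the submodule spanned by the coefficients of the intertwining operator $(H_f(\Y),\mathcal Z)$. Lemma \ref{lem:Nahm}(2), with $U_i=\tE_i$, gives
\[
\dim P/C_1(P)\leq\dim E_1\cdot\dim E_2=\dim E_3 .
\]
The projection $p\colon P\to H_f(M_3)$ is onto by Proposition \ref{prop:surj}. Choose a graded subspace $U\subset P$ that $p$ maps isomorphically onto $\tE_3$. The map $\pi\circ p$ kills $C_1(P)$ and is injective on $U$. So the inequality forces $P=U\oplus C_1(P)$.

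By Lemma \ref{lem:span}, the ordered monomials applied to a basis of $U$ span $P$. By Proposition \ref{prop:KW}(2), $p$ sends them to a basis of $H_f(M_3)$. Hence $p$ is bijective, and $P$ is the graph of the required homomorphism $g$. Uniqueness follows from Proposition \ref{prop:surj}.
\end{proof}

\section{Equivalence of categories}

\subsection{Main result}
By Theorem \ref{thm:fusion}, we may take $H_f(M_1\boxtimes M_2)$, with the operator $H_f(\Y_\boxtimes)$, as the tensor product of $H_f(M_1)$ and $H_f(M_2)$. It remains to compare constraints and morphisms.

\begin{proposition}\label{prop:constraints}
The morphisms $H_f(\ell)$, $H_f(r)$, $H_f(\cR)$ and $H_f(\cA)$ satisfy \eqref{eq:unit}--\eqref{eq:assoc} with respect to the operators $H_f(\Y_\boxtimes)$.
\end{proposition}

\begin{proof}
Tensor the affine identities \eqref{eq:unit} and \eqref{eq:braid} with the vertex operator of $\cF$. By \eqref{eq:L} and skew-symmetry in $\cF$, the same identities hold for $\tY_\boxtimes$ on even vectors. Degree zero cocycles are even, so the identities pass to cohomology.

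For \eqref{eq:assoc}, put $M=(M_1\boxtimes M_2)\boxtimes M_3$, where the $M_i\in\KL^\kk(\g)$ are now arbitrary. A homogeneous functional on $H_f(M)$ is a functional on the degree zero cocycles of one weight. Extend it to a functional $\xi$ on $\cx(M)$ supported in that weight. It suffices to prove \eqref{eq:assoc} for $\tY_\boxtimes$, this $\xi$, and pure tensors $u\otimes a$, $v\otimes b$, $w\otimes c$ with homogeneous factors, where $u,v,w$ are eigenvectors of $x_{(0)}$. The two series to be paired with $\xi$ are
\begin{gather*}
\cA\,\Y_\boxtimes(u,z_1)\Y_\boxtimes(v,z_2)w\ \otimes\ Y(a,z_1)Y(b,z_2)c,\\
\Y_\boxtimes(\Y_\boxtimes(u,z_1-z_2)v,z_2)w\ \otimes\ Y(Y(a,z_1-z_2)b,z_2)c .
\end{gather*}
By \eqref{eq:comm}, all their coefficients lie in $M^s\otimes\cF$, where $M^s$ is a single eigenspace of $x_{(0)}$ (compare \cite[Lemma 5.6]{AL}). There $L_0=L_0^\g-s+L_0^\cF$, so the weight spaces of $M^s\otimes\cF$ are finite-dimensional. The restriction of $\xi$ to $M^s\otimes\cF$ is therefore a finite sum of tensor products of homogeneous functionals on $M$ and $\cF$.

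For each summand, each of the two series becomes the product of an affine matrix coefficient and a free field matrix coefficient. The two affine factors converge absolutely and agree, by Theorem \ref{thm:affine}. The two free field factors converge absolutely to the same rational function, by associativity in $\cF$. Multiplying and summing gives \eqref{eq:assoc}.
\end{proof}

\begin{theorem}\label{thm:main}
The category $\KL^\kk_f(\g)$ is a braided tensor category with the structures of \S\ref{sec:intertwiners}, and $H_f\colon\KL^\kk(\g)\to\KL^\kk_f(\g)$ is a braided tensor equivalence. In particular, $\KL^\kk_f(\g)$ is rigid, and $\weyl^\kk_{\lambda^*,f}$ is dual to $\weyl^\kk_{\lambda,f}$.
\end{theorem}

\begin{proof}
The functor $H_f$ is essentially surjective by definition. By Theorem \ref{thm:fusion} and Proposition \ref{prop:constraints}, tensor products and constraints exist in $\KL^\kk_f(\g)$ and are the images of the affine ones. The triangle, pentagon and hexagon axioms are then images of the affine axioms, and $H_f$ is a braided tensor functor. Since \eqref{eq:unit}--\eqref{eq:assoc} determine the constraints, this structure agrees with the one that $\KL^\kk_f(\g)$ inherits in \cite{CDN} from the category of $C_1$-cofinite modules.

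A tensor functor preserves duals. So, for $M,N\in\KL^\kk(\g)$, the map that $H_f$ induces on $\Hom(M,N)$ is identified with
\[
\Hom\bigl(V^\kk(\g),N\boxtimes M^*\bigr)\longrightarrow\Hom_\W\bigl(\W,H_f(N\boxtimes M^*)\bigr).
\]
By semisimplicity, it is enough to prove bijectivity with $\weyl^\kk_\lambda$ in place of $N\boxtimes M^*$. For $\lambda=0$, both sides are spanned by the identity, since $\W_0=\C\one$. For $\lambda\neq0$, the left side is zero. The right side is zero too, because the weights of $\weyl^\kk_{\lambda,f}$ are irrational by \eqref{eq:irr}, while the vacuum has weight $0$. Thus $H_f$ is fully faithful.
\end{proof}

\subsection{Simplicity}\label{sec:simple}
Theorem \ref{thm:main} shows that the $\weyl^\kk_{\lambda,f}$ are pairwise non-isomorphic simple objects of $\KL^\kk_f(\g)$. We finish by showing that they have no proper nonzero $\W$-submodules at all.

We use the following result of Arakawa \cite[Section 6]{A}, recalled in \cite[Section 2.4]{CDN}. Put $\kk_o=-\kk-2h^\vee$. The equivariant $\W$-algebra $\mathcal D$ is a simple vertex algebra, and it contains the subalgebra $\W\otimes V^{\kk_o}(\g)$ as a direct summand of the module $\mathcal D$ over that subalgebra. (The choice of good grading does not affect the vertex algebra $\W$ \cite{AKM}.) If $I$ is an ideal of $\W$ and $I'=I\otimes V^{\kk_o}(\g)$, the ideal of $\mathcal D$ generated by $I'$ is spanned by the vectors $b_{(n)}y$ with $b\in I'$ and $y\in\mathcal D$. Its projection to $\W\otimes V^{\kk_o}(\g)$ is $I'$. Hence $\W$ is simple.

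\begin{proposition}
For every $\lambda\in P_+$, the $\W$-module $M=\weyl^\kk_{\lambda,f}$ is simple.
\end{proposition}

\begin{proof}
Put $M^*=\weyl^\kk_{\lambda^*,f}$. By Theorem \ref{thm:main}, there are morphisms
\[
\W\xrightarrow{\ i\ }M^*\boxtimes M\xrightarrow{\ e\ }\W,\qquad
\W\xrightarrow{\ i'\ }M\boxtimes M^*\xrightarrow{\ e'\ }\W
\]
such that $h=r\circ(\Id\boxtimes e)\circ\cA^{-1}$ and $g=\ell\circ(e'\boxtimes\Id)\circ\cA$ satisfy $h\circ(i'\boxtimes\Id)=\ell$ and $g\circ(\Id\boxtimes i)=r$. The module $\W$ occurs once in $M^*\boxtimes M$. So, by \eqref{eq:irr}, $i(\W)$ is the sum of the rational weight spaces of $M^*\boxtimes M$, and $\ker e$ is the sum of the irrational ones.

Let $N\subset M$ be a submodule and $K=\Y_\boxtimes[M^*,N]\subset M^*\boxtimes M$. Since $K$ is a graded submodule and $\W$ is simple, either $e(K)=0$ or $i(\one)\in K$. In what follows, $m\in M$, $v\in M^*$ and $n\in N$.

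Suppose that $e(K)=0$. By \eqref{eq:assoc}, every matrix coefficient of the iterate $h\,\Y_\boxtimes(\Y_\boxtimes(m,z_1-z_2)v,z_2)n$ vanishes. So $h\,\Y_\boxtimes(y,z)n=0$ for all $y\in M\boxtimes M^*$. Taking $y=i'(\one)$ gives $n=0$. Thus $N=0$.

Suppose that $i(\one)\in K$, and let $\xi$ be a homogeneous functional on $M$ that kills $N$. By \eqref{eq:assoc},
\[
\langle\xi,g\,\Y_\boxtimes(m,z_1)\Y_\boxtimes(v,z_2)n\rangle=\langle\xi,Y(e'\Y_\boxtimes(m,z_1-z_2)v,z_2)n\rangle=0 .
\]
So $\xi$ kills $g\,\Y_\boxtimes(m,z)y$ for all $y\in K$. For $y=i(\one)$, this series is $e^{zL_{-1}}m$. Hence $\xi=0$, and $N=M$.
\end{proof}

\begin{thebibliography}{KRW}

\bibitem[A]{A} T.~Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem[ACF]{ACF} T.~Arakawa, T.~Creutzig and B.~Feigin, \emph{Urod algebras and translation of W-algebras}, Forum Math. Sigma \textbf{10} (2022).

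\bibitem[ACL]{ACL} T.~Arakawa, T.~Creutzig and A.~Linshaw, \emph{W-algebras as coset vertex algebras}, Invent. Math. \textbf{218} (2019).

\bibitem[AF]{AF} T.~Arakawa and E.~Frenkel, \emph{Quantum Langlands duality of representations of $\W$-algebras}, Compos. Math. \textbf{155} (2019).

\bibitem[AKM]{AKM} T.~Arakawa, T.~Kuwabara and F.~Malikov, \emph{Localization of affine W-algebras}, Comm. Math. Phys. \textbf{335} (2015).

\bibitem[AL]{AL} T.~Arakawa and H.~Li, \emph{The Aganagic--Frenkel--Okounkov conjecture at irrational levels}, arXiv:2612.23968.

\bibitem[CDN]{CDN} T.~Creutzig, G.~Dhillon and S.~Nakatsuka, \emph{The Kazhdan--Lusztig category of $\W$-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc. \textbf{295} (2024).

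\bibitem[EP]{EP} P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in semisimple braided categories}, arXiv:2412.17681.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Quantization of the Drinfeld--Sokolov reduction}, Phys. Lett. B \textbf{246} (1990).

\bibitem[FZ]{FZ} I.~Frenkel and Y.~Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992).

\bibitem[H]{H} Y.-Z.~Huang, \emph{$C_1$-cofiniteness and vertex tensor categories}, arXiv:2509.20737.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, \emph{Logarithmic tensor category theory, I--VIII}, arXiv:1012.4193 and sequels.

\bibitem[KRW]{KRW} V.~Kac, S.-S.~Roan and M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003).

\bibitem[KW]{KW} V.~Kac and M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004); numbering as in arXiv:math-ph/0304011.

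\bibitem[KaL]{KaL} M.~Karel and H.~Li, \emph{Certain generating subspaces for vertex operator algebras}, J. Algebra \textbf{217} (1999).

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras, I--IV}, J. Amer. Math. Soc. \textbf{6} (1993) and \textbf{7} (1994).

\bibitem[Li]{Li} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. \textbf{259} (2005).

\bibitem[Mi]{Mi} M.~Miyamoto, \emph{$C_1$-cofiniteness and fusion products of vertex operator algebras}, arXiv:1305.3008.

\bibitem[N]{N} W.~Nahm, \emph{Quasi-rational fusion products}, Internat. J. Modern Phys. B \textbf{8} (1994).

\bibitem[Z]{Z} L.~Zhang, \emph{Vertex tensor category structure on a category of Kazhdan--Lusztig}, New York J. Math. \textbf{14} (2008).

\end{thebibliography}

\end{document}
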